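\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\GM}{\operatorname{GM}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Variational Principle and Finitary Codings of Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether an invariant determinantal point process is a finitary factor of an i.i.d.\ process. The answer is negative in general, already for a generic stationary process on $\Z$. On every quasi-transitive space with property A, amenable or not, we prove that it is positive whenever each of the kernels $K$ and $I-K$ dominates an invariant, almost local positive operator with the same null space. This covers every Riemann integrable symbol on $\Z^d$, in particular the discrete sine process. It also shows that the wired uniform spanning forest is a finitary factor on every transitive graph with property A, for instance on the Cayley graphs of all hyperbolic groups and all finitely generated linear groups. Tim\'ar had obtained this for amenable graphs. The proof develops the duality between particles and holes in Yoo's variational principle, and combines it with an equivariant form of restricted invertibility.
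\end{abstract}

\section{Introduction}

In this paper we study when a determinantal point process (DPP) can be sampled exactly from independent random variables, by a rule that respects its symmetries and decides each site after finitely many inspections. Such a rule is called a finitary coding.

Let $E$ be a countable set, let $0\le K\le I$ be an operator on $l^2(E)$, and let $\mu^K$ be the DPP with kernel $K$. If infinitely many inspections are allowed, the matter is well understood. Invariant DPP's are Bernoulli shifts on $\Z^d$ by Lyons and Steif \cite{LS}, and on amenable groups by Lyons and Thom \cite{LT}. A recent preprint \cite{OA} shows that they are factors of i.i.d.\ on every countable group, and that the free uniform spanning forest is one on every connected locally finite simple graph.

Being finitary is a more delicate property. The plus phase of the Ising model on $\Z^d$ is always a factor of i.i.d., but it is a finitary one exactly when the Gibbs measure is unique \cite{BS}. For DPP's, kernels of finite range on amenable groups are covered by Spinka's theorem on finitely dependent processes \cite{Sp}; see also Broman \cite{Br}. Tim\'ar \cite{T} settled the problem for the uniform spanning forest of an amenable graph. To our knowledge the following questions have remained open.
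\begin{enumerate}
\item[(1)] Does every stationary DPP on $\Z^d$ have a finitary coding?
\item[(2)] Do the basic examples with long range correlations, such as the discrete sine process, have one?
\item[(3)] Does the wired spanning forest have one on nonamenable graphs?
\end{enumerate}
We answer (1) negatively and (2) positively. We answer (3) positively for all transitive graphs with property A. Both positive answers follow from Theorem \ref{thm:main}.

Our starting point is the variational principle of Shirai and Takahashi \cite{ST} and Yoo \cite{Y}. Put $L=K(I-K)^{-1}$, take a partition $E=\{x_0\}\cup A\cup B$, and consider
\begin{equation}\label{eq:ab}
\alpha=\inf_{f}\,(e_{x_0}+f,L(e_{x_0}+f)),\qquad
\beta=\inf_{g}\,(e_{x_0}+g,L^{-1}(e_{x_0}+g)),
\end{equation}
where $f$ and $g$ are finitely supported in $A$ and $B$, respectively. The principle is the relation $\alpha\beta=1$. It says that, given particles on $A$ and holes on $B$, the conditional probability of a particle at $x_0$ is insensitive to remote sites. Yoo's idea is to treat the form for the particles and the form for the holes as a dual pair, and to pair the two minimizers so that a cross term disappears.

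We need this insensitivity for kernels that may be projections, where neither $L$ nor $L^{-1}$ exists. In Proposition \ref{prop:VP} we carry out the pairing directly for $K$ and $I-K$. It only requires $K$ to be bounded below on $A$, and $I-K$ to be bounded below on $B$. We can then simulate finitarily an experiment that detects some particles in $A$ and some holes in $B$.

The remaining difficulty is to enlarge $A$ and $B$ until every site is decided. The lower bounds must hold for \emph{every} value of the random input, since a finitary rule cannot exclude an improbable event far away. We achieve this by thinning with auxiliary DPP's (Proposition \ref{prop:RI}) and then applying a local check.

Section 2 fixes the notation and states the results. In Section 3 we prove the variational principle and construct the experiment and the thinning. Section 4 contains the proofs of the two theorems. In the Appendix we verify our hypothesis for lattice processes and spanning forests.

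\section{Preliminaries and Main Results}

\subsection{Determinantal Point Processes}

Let $\{e_x\}$ be the standard basis of $l^2(E)$. For an operator $T$ we write $T(x,y)=(e_x,Te_y)$, and $T_A$ denotes the compression of $T$ to $l^2(A)$. The inequality $T_A\ge c$ is meant on $l^2(A)$, and it is vacuous if $A=\emptyset$. Operators on $l^2(A)$ are extended by zero when necessary. Bounded functions on $E$ act by multiplication.

The measure $\mu^K$ is the law of the random set $X\subset E$ satisfying $\Prob(X\supset F)=\det K_F$ for all finite $F$. The complement $X^c$ has law $\mu^{I-K}$. If $E$ is finite, then for all functions $a,b$ on $E$,
\begin{equation}\label{eq:gen}
\Ex\Big[\prod_{x\in X}a_x\prod_{x\notin X}b_x\Big]=\det\big(aK+b(I-K)\big).
\end{equation}
We refer to \cite{L,ST} for these facts. We also use the completeness theorem of Lyons \cite[Theorem 7.11]{L}; see \cite{BQS} for a generalization.

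\begin{thm}[Lyons]\label{thm:Lyons}
Let $P$ be an orthogonal projection on $l^2(E)$. For $\mu^P$-almost every $X$, no nonzero vector in the range of $P$ vanishes on $X$.
\end{thm}

It follows that for every $0\le K\le I$,
\begin{equation}\label{eq:inj}
\ker K\cap l^2(X)=\{0\}\quad\text{for $\mu^K$-almost every }X.
\end{equation}
Indeed, $K$ is the compression to $l^2(E)$ of the projection
\[
P=\begin{pmatrix}K&\sqrt{K-K^2}\\ \sqrt{K-K^2}&I-K\end{pmatrix}
\]
on two copies of $E$. A vector in $\ker K\cap l^2(X)$ lies in the range of $I-P$ and vanishes on the holes of the enlarged process. Theorem \ref{thm:Lyons} applied to $I-P$ shows that it is zero.

\subsection{Symmetries and Finitary Factors}

A \emph{symmetry} is a unitary operator that maps each $e_x$ to a scalar multiple of some $e_y$. It acts on subsets of $E$, and on families indexed by $E$, through the underlying permutation. The scalars are needed for spanning forests, where an automorphism may reverse an edge. Let $\Gamma$ be a group of symmetries. An operator is \emph{invariant} if it commutes with $\Gamma$.

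Let $U=(U_x)_{x\in E}$ be i.i.d.\ with values in a standard Borel space. A measure $\mu$ on the subsets of $E$ is a \emph{finitary factor of i.i.d.} if it is the law of $F(U)$ for a $\Gamma$-equivariant Borel map $F$ with the following property. For each $x$, almost surely there is a finite $\La\subset E$ such that
\[
\Prob\big(x\in F(U)\mid U|_\La\big)\in\{0,1\}.
\]

We say that $E$ is a \emph{quasi-transitive space} if it carries a metric $d$ with finite closed balls $\La(x,r)$, and $\Gamma$ acts by isometries with finitely many orbits. An operator has \emph{finite range} if its entries vanish when $d(x,y)$ is large. Norm limits of bounded operators of finite range are called \emph{almost local}. They form a $C^*$-algebra.

The space has \emph{property A} if for all $r,\e>0$ there are $R<\infty$ and functions $\chi_z:E\to[0,1]$, supported in $\La(z,R)$, such that
\begin{equation}\label{eq:A}
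\sum_{z\in E}\chi_z(x)^2=1,\qquad
\sum_{z\in E}\chi_z(x)\chi_z(y)\ge1-\e\quad\text{if }d(x,y)\le r.
\end{equation}
This property is invariant under quasi-isometries. It holds for regular trees and for the Cayley graphs of finitely generated amenable, hyperbolic and linear groups \cite{NY,GHW}.

Our hypothesis on an invariant kernel $0\le K\le I$ is the following.

\medskip\noindent
(H) There are invariant almost local operators $T_1,T_0$ such that
\[
0\le T_1\le K,\quad \ker T_1=\ker K,\qquad
0\le T_0\le I-K,\quad \ker T_0=\ker(I-K).
\]

\noindent
Every almost local kernel satisfies (H), but (H) does not require $K$ to be almost local.

\subsection{Results}

\begin{thm}\label{thm:main}
Let $0\le K\le I$ be invariant. Then $\mu^K$ is a finitary factor of i.i.d.\ in each of the following cases.
\begin{enumerate}
\item[(a)] $E$ is a quasi-transitive space with property A, and $K$ satisfies (H).
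\item[(b)] $E$ and $\Gamma$ are arbitrary, and $c\le K\le1-c$ for some $c>0$.
\end{enumerate}
\end{thm}

Let $\T=\R/\Z$. For a measurable symbol $f:\T^d\to[0,1]$, let $\mu^f$ be the DPP on $\Z^d$ with kernel $\hat f(x-y)$. Here $\Gamma$ is the group of translations.

\begin{cor}\label{cor:lattice}
Suppose that almost every point of $\{f>0\}$ has a neighborhood on which $f$ is essentially bounded away from zero, and that the same holds for $1-f$. Then $\mu^f$ is a finitary factor of i.i.d. In particular, this holds for every Riemann integrable $f$.
\end{cor}

The indicator of an arc gives the discrete sine process. More generally, the corollary covers every Fermi sea whose boundary has measure zero.

\begin{cor}\label{cor:forest}
Let $G$ be an infinite, connected, locally finite, vertex-transitive graph with property A. Its wired uniform spanning forest is a finitary factor of i.i.d., equivariantly under all automorphisms of $G$.
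\end{cor}

Unimodularity is not assumed. The Appendix also gives a sufficient condition for the free forest. Our second theorem shows that (H) cannot be dropped from Theorem \ref{thm:main}(a).

\begin{thm}\label{thm:no}
The symbols $f:\T\to[0,1]$ for which $\mu^f$ is not a finitary factor of i.i.d.\ form a residual set in the $L^1$ metric. Moreover, for every $\omega:\N\to[1,\infty)$ tending to infinity, one such symbol is the indicator of a compact set and satisfies $|\hat f(k)|\le\omega(|k|)/|k|$ for $k\ne0$.
\end{thm}

Thus a finitary coding can fail to exist for a projection kernel that decays almost as fast as the sine kernel. We do not claim that (H) is necessary. We also do not know whether property A can be removed, and we give no estimate of the coding radius.

\section{The Variational Principle and Its Consequences}

No metric is needed in this section, and equivariance refers to all symmetries, acting on kernels by conjugation.

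\subsection{Pairing the Particles and the Holes}

Let $0<c\le1/2$. A tuple $(K,A,B,a,b)$ is called \emph{$c$-admissible} if $0\le K\le I$, the sets $A,B\subset E$ are disjoint, the weights $a,b$ map $E$ into $[0,1]$, and
\begin{equation}\label{eq:adm}
K_A\ge c,\qquad (I-K)_B\ge c,\qquad a\ge c\ \text{ off }B,\qquad b\ge c\ \text{ off }A.
\end{equation}
A zero of $b$ will represent a known particle, and a zero of $a$ a known hole. Continuity statements always concern a fixed $c$, with strong convergence of kernels and pointwise convergence of functions on $E$.

\begin{prop}\label{prop:VP}
For a $c$-admissible tuple, the operator $M=aK+b(I-K)$ is invertible, and $\|M^{-1}\|\le100c^{-3}$. The inverse is strongly continuous in $(K,a,b)$.
\end{prop}

\begin{proof}
We have $c\le a+b\le2$. Divide both weights by $a+b$, so that $a+b=1$, $a\ge c/2$ off $B$, and $b\ge c/2$ off $A$. It suffices to prove $\|M^{-1}\|\le100c^{-2}$ for these weights.

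Insert $f=af+bf$ into $(f,Mf)=(af,Kf)+(bf,(I-K)f)$. The cross term $(af,Kbf)-(bf,Kaf)$ is purely imaginary. Hence
\begin{equation}\label{eq:pair}
\mathcal E:=\Re(f,Mf)=(af,Kaf)+(bf,(I-K)bf)+(af,bf),
\end{equation}
and all three terms are nonnegative. Off $A$ we have $a^2\le2ab/c$, so $\|1_{A^c}af\|^2\le2\mathcal E/c$. On $A$ we use \eqref{eq:adm}:
\[
\sqrt c\,\|1_Aaf\|\le\|K^{1/2}1_Aaf\|\le\sqrt{\mathcal E}+\sqrt{2\mathcal E/c}.
\]
Together these give $\|af\|\le5\sqrt{\mathcal E}/c$. The same argument with $I-K$ and $B$ gives $\|bf\|\le5\sqrt{\mathcal E}/c$. Thus $\mathcal E\ge c^2\|f\|^2/100$. Both $M$ and $M^*$ are therefore bounded below by $c^2/100$, which proves the first assertion.

If the data converge, then $M_n\to M$ strongly. The identity $M_n^{-1}-M^{-1}=M_n^{-1}(M-M_n)M^{-1}$ proves the second assertion.
\end{proof}

\begin{rem}
To see the relation with \eqref{eq:ab}, let $c\le K\le1-c$, and take $a=1_{B^c}$ and $b=1_{A^c}$. Put $h=M^{-1}e_{x_0}$, $u=(I-K)h$ and $v=Kh=Lu$. Then $u$ vanishes on $B$ and $v$ vanishes on $A$. These are the Euler equations of the two problems in \eqref{eq:ab}, so $u$ and $v$ are multiples of the minimizers. Pairing them gives $\alpha=v(x_0)/u(x_0)=1/\beta$.
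\end{rem}

We next define the DPP weighted by $a$ and $b$. For finite $\La$ put
\[
K^\La=1_\La K1_\La+\tfrac12 1_{\La^c}.
\]
Replacing $K$ by $K^\La$ preserves $c$-admissibility, and $K^\La\to K$ strongly as $\La\uparrow E$. The process $\mu^{K^\La}$ is a product over finite blocks. On each block we multiply its law by $\prod_{x\in X}a_x\prod_{x\notin X}b_x$ and normalize. The normalizing constant is $\det M>0$, by \eqref{eq:gen} and Proposition \ref{prop:VP}. Under the new law on the block,
\[
\Ex\prod_{x\in X}(1+g_x)=\frac{\det(M+gaK)}{\det M}=\det(I+gaKM^{-1}).
\]
By Proposition \ref{prop:VP}, these measures converge weakly as $\La\uparrow E$ to a probability measure $\mu^K_{a,b}$ with
\begin{equation}\label{eq:tilt}
\mu^K_{a,b}(X\supset F)=\det(aKM^{-1})_F .
\end{equation}
This measure depends continuously on $(K,a,b)$. It is carried by the sets $X$ that contain $\{b=0\}$ and avoid $\{a=0\}$. Also $\mu^K_{1,1}=\mu^K$.

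\subsection{Simulation of a Test}

A \emph{test} for an admissible tuple is a pair of functions $p,q:E\to\{0,\frac16,\frac13\}$ with $p>0$ off $B$ and $q>0$ off $A$. Given $X$, its outcome $Z\in\{0,1\}^E$ has independent coordinates. The probability of $Z_x=1$ is $p_x$ if $x\in X$, and $q_x$ otherwise. We update the weights by
\begin{equation}\label{eq:update}
(a'_x,b'_x)=\begin{cases}(a_xp_x,\ b_xq_x),&Z_x=1,\\
(a_x(1-p_x),\ b_x(1-q_x)),&Z_x=0.\end{cases}
\end{equation}
For every value of $Z$, the tuple $(K,A,B,a',b')$ is $c/6$-admissible. Let $J=(\frac13,\frac23)$.

\begin{prop}\label{prop:test}
Let $X$ have law $\mu^K_{a,b}$, and let $Z$ be the outcome of a test.
\begin{enumerate}
\item[(a)] The conditional law of $X$ given $Z$ is $\mu^K_{a',b'}$.
\item[(b)] There is an equivariant map $\Psi=\Psi(K,a,b,p,q;u)\in[0,1]^E$, defined for all $u\in[0,1]^E$ and jointly continuous in all arguments, with the following property. If $u$ is i.i.d.\ uniform, then $(1_J(\Psi_x))_{x\in E}$ has the law of $Z$, and each $\Psi_x$ has a density.
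\end{enumerate}
\end{prop}

Generating noisy observations by a differential equation is a method of Nam, Sly and Zhang \cite{NSZ}. We use a deterministic transport equation, in the manner of \cite{Mo,KM}.

\begin{proof}
(a) For $K^\La$ this is Bayes' formula on each block. Thus, for continuous $g$ and $h$,
\[
\Ex[g(Z)h(X)]=\Ex\big[g(Z)\,\mu^{K^\La}_{a',b'}(h)\big]
\]
when $X$ has law $\mu^{K^\La}_{a,b}$. As $\La\uparrow E$, the law of $(X,Z)$ converges weakly. By joint continuity and the compactness of $\{0,1\}^E$, the function $Z\mapsto\mu^{K^\La}_{a',b'}(h)$ converges uniformly to the continuous function $Z\mapsto\mu^K_{a',b'}(h)$. So the identity passes to the limit.

(b) Choose a smooth $1$-periodic function $\varphi$ with mean zero, $|\varphi|\le1$, and $\varphi=-1$ on $J$. Put $\Phi(y)=\int_0^y\varphi$, $\sigma=1-3p$ and $\tau=1-3q$. For $0\le t\le1$, let $Y^t\in[0,1]^E$ have conditionally independent coordinates given $X$. The density of $Y^t_x$ is $1+t\sigma_x\varphi$ if $x\in X$, and $1+t\tau_x\varphi$ otherwise. Then $Y^0$ is i.i.d.\ uniform, and $(1_J(Y^1_x))_x$ has the law of $Z$. It remains to transport the law of $Y^0$ to that of $Y^1$.

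For $y\in l^\infty(E;\R)$ define
\begin{align*}
M(t,y)&=a\big(1+t\sigma\varphi(y)\big)K+b\big(1+t\tau\varphi(y)\big)(I-K),\\
v_x(t,y)&=-\Phi(y_x)\,\big[\big(a\sigma K+b\tau(I-K)\big)M(t,y)^{-1}\big](x,x).
\end{align*}
After division by two, the weights in $M(t,y)$ are $c/4$-admissible. Hence $M(t,y)^{-1}$ is bounded in terms of $c$ alone.

Suppose first that $E$ is finite. By \eqref{eq:gen}, the density of $Y^t$ is $\Delta(t,y)=\det M(t,y)/\det M>0$. It is a real function, affine in each of the variables $\theta_x=t\varphi(y_x)$. Therefore $\Delta_x:=\partial\Delta/\partial\theta_x$ does not depend on $y_x$. Differentiating the determinant gives $\Delta v_x=-\Phi(y_x)\Delta_x$. Thus $v$ is real, and
\[
\partial_t\Delta+\sum_x\partial_{y_x}(\Delta v_x)
=\sum_x\varphi(y_x)\Delta_x-\sum_x\varphi(y_x)\Delta_x=0.
\]
This is the continuity equation on the torus $\T^E$. The time-one flow of $v$ therefore carries Lebesgue measure to the law of $Y^1$. The same conclusion holds block by block for $K^\La$.

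For general $K$, the field $v$ is real by approximation with $K^\La$. The resolvent identity shows that $v$ is bounded and Lipschitz as a map into $l^\infty(E;\R)$, with constants depending only on $c$. Consequently the Picard iterates for
\begin{equation}\label{eq:flow}
y(t)=u+\int_0^tv(s,y(s))\,ds
\end{equation}
converge in $l^\infty$, uniformly in all the data. Set $\Psi=y(1)$. Since $\Phi$ vanishes at the integers, $\Psi\in[0,1]^E$. Uniqueness of the solution gives equivariance.

By Proposition \ref{prop:VP} and dominated convergence, each coordinate of each Picard iterate is continuous in $(K,a,b,p,q,u)$. Here $u$ varies in the \emph{product} topology. The uniform limit $\Psi$ has the same continuity. Letting $\La\uparrow E$ in the result for $K^\La$ shows that $\Psi$ has the law of $Y^1$.
\end{proof}

We also need a sampling rule that is measurable in the kernel, though not necessarily finitary. For a fixed invariant Hermitian kernel on a group, the existence of such a factor is proved in \cite{OA}.

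\begin{lem}\label{lem:sample}
There is an everywhere defined equivariant Borel map $\Sigma(K,a,b;u)$ on the $c$-admissible data whose value has law $\mu^K_{a,b}$ when $u\in([0,1]^\N)^E$ is i.i.d.\ uniform. In particular, this applies to $\mu^K$ for every $0\le K\le I$.
\end{lem}

\begin{proof}
Apply the test $p=\frac13$, $q=\frac16$ repeatedly and independently to the same $X$, obtaining $Z^1,Z^2,\dots$. By Proposition \ref{prop:test}, we can generate a sequence with the same law by alternating $\Psi$ and \eqref{eq:update}, using fresh uniform variables each time. Let $\Sigma$ be the set of $x$ with $\limsup_n n^{-1}\sum_{k\le n}Z^k_x>\frac14$. By the law of large numbers it has the law of $X$. For the last assertion take $A=B=\emptyset$ and $a=b=1$.
\end{proof}

\subsection{Equivariant Restricted Invertibility}

For an operator $H\ge0$ and a number $\eta>0$, the operators $H\vee\eta$ and $(H-\eta)_+$ are defined by functional calculus. The next lemma is known for finite matrices \cite{MDK}. We pass to infinite volume by the comparison of local kernels used in \cite[Section 4]{Y}.

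\begin{lem}\label{lem:inverse}
Let $L\ge0$ be bounded on $l^2(V)$, where $V\subset E$, and let $X$ be the DPP with kernel $K=L(I+L)^{-1}$. Then
\[
\Ex\big[(L_X\vee1)^{-1}\big]\le(I+L)^{-1},
\]
where the inverse on the left is taken on $l^2(X)$ and extended by zero.
\end{lem}

\begin{proof}
Fix $f\in l^2(V)$. For $\xi\subset V$ let
\[
\mathcal N(\xi)=\sup\{2\Re(f,g)-(g,Lg):\ g\text{ finitely supported in }\xi\}.
\]
Then $(f,(L_X\vee1)^{-1}f)\le\mathcal N(X)$, and $\mathcal N(X\cap\La)$ increases to $\mathcal N(X)$ as $\La\uparrow V$.

For finite $\La$ put $L'=K_\La(I-K_\La)^{-1}$ and $h=1_\La f$. We have
\[
(I+L')^{-1}=\big((I+L)^{-1}\big)_\La\ge(I+L_\La)^{-1},
\]
so $L'\le L_\La$. Also $\Prob(X\cap\La=\xi)=\det L'_\xi/\det(I+L')$. Differentiate
\[
\sum_{\xi\subset\La}\det(L'+t\,hh^*)_\xi=\det(I+L'+t\,hh^*)
\]
at $t=0$. Every term on the left has a nonnegative derivative, so we may discard those with $\det L'_\xi=0$. This yields
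\[
\Ex\,\mathcal N(X\cap\La)\le\Ex\,\big(h,(L'_{X\cap\La})^{-1}h\big)
\le\big(h,(I+L')^{-1}h\big)=\big(h,(I+L)^{-1}h\big).
\]
Now let $\La\uparrow V$.
\end{proof}

The following proposition is related to the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}. As in Spielman and Srivastava \cite{SS}, we move a spectral barrier in small steps while controlling a resolvent. Here each step thins the whole set by a DPP, so the sites need not be ordered.

\begin{prop}\label{prop:RI}
Let $S\ge0$ be bounded on $l^2(V)$, let $\rho>0$, and let $N\ge1$. There are a random set $V_N\subset V$ and a random operator $Q\ge0$ on $l^2(V_N)$ such that $S_{V_N}+Q\ge\rho$ and, for $x\in V$,
\begin{equation}\label{eq:RI}
\Prob(x\notin V_N)\le2\rho\,(S+\rho)^{-1}(x,x),\qquad
\Ex\,Q(x,x)\le\frac{4\rho}N .
\end{equation}
They are equivariant Borel functions of $(V,S)$ and of i.i.d.\ variables.
\end{prop}

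\begin{proof}
Put $\eta=2\rho/N$, $V_0=V$ and $H_0=S+\rho$. Given $H_k\ge0$ on $l^2(V_k)$, let $G_k=(H_k\vee\eta)^{-1}$. Use Lemma \ref{lem:sample} to sample $V_{k+1}\subset V_k$ from the DPP with kernel $I-\eta G_k$, and set
\[
H_{k+1}=\big((H_k-\eta)_+\big)_{V_{k+1}}.
\]
For $L=(H_k-\eta)_+/\eta$ we have $(I+L)^{-1}=\eta G_k$ and $(L_{V_{k+1}}\vee1)^{-1}=\eta G_{k+1}$. Lemma \ref{lem:inverse}, applied conditionally at each step, gives
\[
\Ex\,G_k\le G_0\le(S+\rho)^{-1}\le\rho^{-1}.
\]
Since $\Prob(x\in V_k\setminus V_{k+1})=\eta\,\Ex\,G_k(x,x)$, summing over $k<N$ proves the first bound.

Let $Q=\sum_{k<N}\big((\eta-H_k)_+\big)_{V_N}$. Iterating the identity $(H-\eta)_+=H-\eta+(\eta-H)_+$, we get
\[
0\le H_N=S_{V_N}+\rho-N\eta+Q=S_{V_N}-\rho+Q.
\]
Finally $(\eta-H_k)_+\le\eta^2G_k$, so $\Ex\,Q(x,x)\le N\eta^2/\rho=4\rho/N$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:no}}

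In the next two lemmas we make the assumptions of Theorem \ref{thm:main}(a). Property A is used only in the first, a standard localization estimate.

\begin{lem}\label{lem:local}
Let $T$ be self-adjoint and almost local, and let $\eta>0$. There is $R$ such that for all $D\subset E$ and $\lambda\in\R$,
\[
T_{D\cap\La(z,R)}\ge\lambda\ \text{ for all }z\in E
\quad\Longrightarrow\quad T_D\ge\lambda-\eta.
\]
\end{lem}

\begin{proof}
Choose $T'$ of finite range $r$ with $\|T-T'\|\le\eta/3$, and take functions $\chi_z$ as in \eqref{eq:A}. The map $\Theta(T)=\sum_z\chi_zT\chi_z$ is a contraction for the operator norm. It multiplies the entry $(x,y)$ by $\sum_z\chi_z(x)\chi_z(y)$. By the Schur test,
\[
\|\Theta(T')-T'\|\le\e\|T'\|\max_x|\La(x,r)|,
\]
which is at most $\eta/3$ for small $\e$. Thus $\|\Theta(T)-T\|\le\eta$. For $f\in l^2(D)$, the assumption gives $(f,\Theta(T)f)=\sum_z(\chi_zf,T\chi_zf)\ge\lambda\|f\|^2$.
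\end{proof}

A \emph{state} is a pair of weights $w=(a,b)$ with values in $[0,1]$. Its known particles and known holes are
\[
C_1(w)=\{b=0\},\qquad C_0(w)=\{a=0\}.
\]
For $0<c\le1/2$, we call $w$ \emph{$c$-good} if these sets are disjoint, $(T_i)_{C_i}\ge c$ for $i=0,1$, and all nonzero weights are at least $c$. In that case $(K,C_1,C_0,a,b)$ is $c$-admissible, and we write $\mu_w=\mu^K_{a,b}$. A map is \emph{local} if its output at $x$ depends only on its input in a ball of fixed radius around $x$.

\begin{lem}\label{lem:enlarge}
Let $W$ be a random $c$-good state with invariant law, whose weights lie in a fixed finite set, and suppose that $\Ex\,\mu_W=\mu^K$. Let $U$ be an independent i.i.d.\ family of uniform elements of $[0,1]^\N$. For every $\e>0$ there are $c'\in(0,c]$ and local equivariant Borel maps $A(w,u),B(w,u)\subset E$ with the following properties.
\begin{enumerate}
\item[(i)] For every $c$-good $w$ and every $u$, the sets $A$ and $B$ are disjoint, and
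\[
A\supset C_1(w),\quad B\supset C_0(w),\quad (T_1)_A\ge c',\quad (T_0)_B\ge c'.
\]
\item[(ii)] There is a function $X'$ of $(W,U)$, with conditional law $\mu_W$ given $W$, such that for every $x$,
\[
\Prob\big(x\in(A\cap X')\cup(B\setminus X')\big)\ge1-6\e,
\]
where $A$ and $B$ are evaluated at $(W,U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Split $U$ into three independent families. Use the first, with Lemma \ref{lem:sample}, to sample $X'$ from $\mu_W$. Then $X'$ has law $\mu^K$, and almost surely it contains $C_1(W)$ and avoids $C_0(W)$. We treat the particles first, writing $T=T_1$ and $C=C_1(W)$. Since there are finitely many orbits, each choice of a parameter below can be made for all $x$ at once.

\emph{Step 1: A measurable candidate.} Put $V=X'\setminus C$. Since $T_C\ge c$, the Schur complement
\[
S=T_V-1_VT\,(T_C)^{-1}\,T1_V
\]
is defined on $l^2(V)$, and
\[
(f,Sf)=\min_{g\in l^2(C)}\big(f+g,T(f+g)\big).
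\]
If $Sf=0$, then $f+g\in\ker T=\ker K$ for some $g\in l^2(C)$. By \eqref{eq:inj}, $S$ is therefore almost surely injective. So $\rho(S+\rho)^{-1}\to0$ strongly on $l^2(V)$ as $\rho\downarrow0$. By dominated convergence we can fix $\rho\le1$ with
\[
\Ex\big[2\rho(S+\rho)^{-1}(x,x);\ x\in V\big]\le\e .
\]
Apply Proposition \ref{prop:RI} using the second family, and put $D=C\cup V_N$. For every $N$ we have $\Prob(x\in D\triangle X')\le\e$.

For $f\in l^2(V_N)$ and $g\in l^2(C)$, let $\mathcal E=(f+g,T(f+g))+(f,Qf)$. Then $\mathcal E\ge(f,(S+Q)f)\ge\rho\|f\|^2$, and
\[
\sqrt c\,\|g\|\le\|T^{1/2}g\|\le\sqrt{\mathcal E}+\|f\|\le2\sqrt{\mathcal E/\rho}.
\]
It follows that
\begin{equation}\label{eq:kappa}
T_D+Q\ge\kappa:=\rho c/5 .
\end{equation}
The constant $\kappa$ does not depend on $N$.

\emph{Step 2: A local check.} Take $R$ from Lemma \ref{lem:local} with $\eta=\kappa/4$. For an arbitrary set $D'\supset C$, call $z$ \emph{bad} if the inequality $T_{D'\cap\La(z,R)}\ge\kappa/2$ fails. Let $[D']$ be obtained from $D'$ by deleting all points of $D'\setminus C$ within distance $R$ of a bad point.

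The set $[D']$ satisfies that inequality at every $z$. If $z$ was not bad, we have only passed to a subset. If $z$ was bad, then $[D']\cap\La(z,R)\subset C$, and $T_C\ge c\ge\kappa$. Lemma \ref{lem:local} gives
\begin{equation}\label{eq:sure}
C\subset[D'],\qquad T_{[D']}\ge\kappa/4 ,
\end{equation}
for every $c$-good state and every $D'\supset C$.

For the random set $D$, \eqref{eq:kappa} shows that $z$ can be bad only if $\sum_{y\in\La(z,R)}Q(y,y)>\kappa/2$. By \eqref{eq:RI}, this has probability at most $8\rho|\La(z,R)|/(\kappa N)$. Since $R$ is already fixed, we can choose $N$ so that $\Prob(x\in[D]\triangle X')\le2\e$.

\emph{Step 3: A local candidate.} Let $g_{x,r}$ be the conditional probability of $x\in D$ given the restrictions of $W$ and $U$ to $\La(x,r)$. We use the following version. Condition on the finite pattern of $W$, fix $U$ inside the ball, and integrate over the remaining variables. On patterns of probability zero put $g_{x,r}=0$. This version is everywhere defined, Borel and equivariant.

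Set $D_r=C\cup\{x:g_{x,r}>1/2\}$. By martingale convergence, $\Prob(x\in D_r\triangle D)\to0$ as $r\to\infty$. The check in Step 2 is local. So for large $r$, the set $\tilde A=[D_r]$ is given by a local map, satisfies \eqref{eq:sure}, and obeys $\Prob(x\in\tilde A\triangle X')\le3\e$.

Repeat these steps with $T_0$, $C_0$, $E\setminus X'$ and the third family. Since $E\setminus X'$ has law $\mu^{I-K}$, we obtain a set $\tilde B$ with the corresponding properties. The sets
\[
A=C_1\cup(\tilde A\setminus\tilde B),\qquad B=C_0\cup(\tilde B\setminus\tilde A)
\]
are disjoint subsets of $\tilde A$ and $\tilde B$, and they satisfy (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with case (a).

\emph{Step 1: The construction.} We define states $W_n$ as everywhere defined equivariant Borel functions of i.i.d.\ variables. Each $W_n$ will have weights in a finite set and will be $c_n$-good for every input. It will also satisfy $\Ex\,\mu_{W_n}=\mu^K$. Start with $W_0=(1,1)$ and $c_0=1/2$.

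Given $W_n$, apply Lemma \ref{lem:enlarge} with $\e_n=2^{-n}$ and fresh variables, obtaining $A_n$, $B_n$ and $c'_n$. The tuple $(K,A_n,B_n,W_n)$ is $c'_n$-admissible for every input. Take the test
\begin{equation}\label{eq:thetest}
p=\tfrac13\,1_{E\setminus B_n},\qquad q=\tfrac13\,1_{E\setminus A_n}.
\end{equation}
Generate its outcome as $Z_x=1_J(\Psi_x)$, with another fresh family, and define $W_{n+1}$ by \eqref{eq:update}. For every input,
\begin{equation}\label{eq:nested}
C_1(W_n)\subset C_1(W_{n+1})\subset A_n,\qquad
C_0(W_n)\subset C_0(W_{n+1})\subset B_n .
\end{equation}
Hence $W_{n+1}$ is $c'_n/6$-good. Proposition \ref{prop:test} gives $\Ex\,\mu_{W_{n+1}}=\Ex\,\mu_{W_n}$, so the induction continues. Our coding is
\[
F=\bigcup_nC_1(W_n).
\]

\emph{Step 2: The law of $F$.} Consider a second experiment. First sample $X$ from $\mu^K$. Then follow the same rules, but obtain each $Z$ by actually testing $X$. By Proposition \ref{prop:test}(a) and induction, the conditional law of $X$ given the first $n$ stages is $\mu_{W_n}$. By Proposition \ref{prop:test}(b), the sequence $(W_n)$ has the same law in both experiments.

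We work in the second one. Fix $x$, let $O_n$ be the event $x\notin C_1(W_n)\cup C_0(W_n)$, and put $\pi_n=\Prob(O_n)$. Given $W_n$, the set $X$ and the set $X'$ of Lemma \ref{lem:enlarge} are independent and have the same law. So they agree at $x$ with conditional probability at least $1/2$. Therefore
\[
\Prob\big(O_n\cap\{x\in(A_n\cap X)\cup(B_n\setminus X)\}\big)\ge\tfrac12\pi_n-6\e_n .
\]
On this event the test gives $Z_x=1$ with probability $1/3$, and then $x$ becomes known. Thus $\pi_{n+1}\le\frac56\pi_n+2\e_n$, and $\pi_n\to0$. Almost surely every site becomes known, and it is known correctly. So $F=X$ in the second experiment, and $F$ has law $\mu^K$ in the first.

\emph{Step 3: The coding is finitary.} Return to the first experiment. Call a map \emph{stable} at an input $u$ if, for each $x$, its value at $x$ is the same for all inputs that agree with $u$ on a suitable finite set. We show by induction that each $W_n$ is stable at almost every input.

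Suppose that $W_n$ is stable at $u$. Then so are $A_n$ and $B_n$, because their rules are local. Let inputs $u^m$ agree with $u$ on finite sets increasing to $E$. The corresponding arguments of $\Psi$ converge pointwise, and all of them are $c'_n$-admissible. Proposition \ref{prop:test}(b) gives $\Psi_x(u^m)\to\Psi_x(u)$. For almost every $u$, no $\Psi_x(u)$ is an endpoint of $J$. For such $u$ we have $Z_x(u^m)=Z_x(u)$ for large $m$. Since the sequence $u^m$ was arbitrary, $Z$ and $W_{n+1}$ are stable at $u$.

Almost surely, $x$ belongs to $C_1(W_n)$ or $C_0(W_n)$ for some $n$, and a finite part of the input forces this membership. By \eqref{eq:nested}, it then also forces whether $x\in F$. This proves (a).

\emph{Step 4: Case (b).} Take $T_1=K$ and $T_0=I-K$ in the definition of a good state. All subsets now satisfy the required lower bounds, so Lemma \ref{lem:enlarge} is not needed. Choose $(A_n,B_n)=(E\setminus C_0,C_0)$ for even $n$, and $(A_n,B_n)=(C_1,E\setminus C_1)$ for odd $n$, where $C_i=C_i(W_n)$. In the second experiment, an unknown site receives the appropriate test in one of any two consecutive stages. Hence $\pi_{n+2}\le\frac23\pi_n$. The rest of the proof is unchanged.
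\end{proof}

We turn to the negative result. Geometric means were related to stochastic domination of DPP's in \cite{LS}. Sets like the one below were used by Bownik and Speegle \cite{BoS} in the study of Riesz sequences of exponentials.

\begin{proof}[Proof of Theorem \ref{thm:no}]
\emph{Step 1: A necessary condition.} Put
\[
f_n(\theta)=\frac1n\sum_{j=0}^{n-1}f\Big(\frac{\theta+j}n\Big),\qquad
\GM(g)=\exp\int_\T\log g .
\]
Since $\hat f_n(k)=\hat f(nk)$, the probability $\mu^f(X\supset\{n,2n,\dots,Nn\})$ is the $N$th Toeplitz determinant of $f_n$. By Szeg\H o's theorem its $N$th root tends to $\GM(f_n)$, also when this number is zero.

Suppose that $F$ is a finitary coding of $\mu^f$, and that $\int f>0$. For some $r$, the event
\[
\Prob\big(0\in F(U)\mid U|_{[-r,r]}\big)=1
\]
has probability $\gamma>0$. If $n>2r$, its translates by multiples of $n$ are independent. So the Toeplitz determinant is at least $\gamma^N$, and
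\begin{equation}\label{eq:nec}
\liminf_{n\to\infty}\GM(f_n)>0 .
\end{equation}

\emph{Step 2: Generic symbols.} The function $f\mapsto\GM(f_n)=\inf_{\delta>0}\GM(f_n+\delta)$ is upper semicontinuous in $L^1$. Its zero set is therefore a $G_\delta$ set. For $\delta<1/2$ let
\[
I_n(\delta)=\{\theta\in\T:\operatorname{dist}(n\theta,\Z)<\delta\}.
\]
This is a union of $n$ open arcs, of total measure $2\delta$. If $f$ vanishes on it, then $f_n$ vanishes on $(-\delta,\delta)$, and $\GM(f_n)=0$. So the zero set is also dense. By Baire's theorem, a generic $f$ is nonzero and violates \eqref{eq:nec}.

\emph{Step 3: Prescribed decay.} Choose integers $1=k_1<k_2<\cdots$ such that $\omega(k)\ge m^2$ for $k\ge k_m$. Put $\delta_n=2^{-n-2}/k_n$, and let $f$ be the indicator of $\T\setminus\bigcup_nI_n(\delta_n)$. Then $\int f\ge1/2$, and $\GM(f_n)=0$ for every $n$. The union of the first $m$ removed sets consists of at most $m^2$ arcs. For $k_m\le|k|<k_{m+1}$ it follows that
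\[
|\hat f(k)|\le\frac{m^2}{\pi|k|}+2\sum_{n>m}\delta_n
\le\frac{\omega(|k|)}{\pi|k|}+\frac1{4|k|}\le\frac{\omega(|k|)}{|k|}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix}

We verify (H) for three classes of kernels. The first two give Corollaries \ref{cor:lattice} and \ref{cor:forest}.

\medskip
(i) \emph{Stationary kernels on $\Z^d$.} Under the assumption of Corollary \ref{cor:lattice}, almost all of $\{f>0\}$ is covered by countably many open sets $O_j$ on which $f\ge\delta_j>0$ almost everywhere. Choose continuous $\psi_j:\T^d\to[0,1]$ with $\{\psi_j>0\}=O_j$, and put $g=\sum_{j\ge1}2^{-j}\delta_j\psi_j$. Then $g$ is continuous, $0\le g\le f$ almost everywhere, and $\{g>0\}=\{f>0\}$ up to a null set. Since $g$ is a uniform limit of trigonometric polynomials, convolution by $\hat g$ is almost local. It serves as $T_1$. The same construction for $1-f$ gives $T_0$. A Riemann integrable symbol is continuous almost everywhere, so it satisfies the assumption.

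\medskip
(ii) \emph{The wired forest.} Let $G$ be as in Corollary \ref{cor:forest}. Its edge set $E$, with the metric of the line graph, is quasi-isometric to $G$ and so has property A. Fix an orientation of the edges. The automorphisms then act on $l^2(E)$ by signed permutations, with finitely many orbits.

Let $\nabla$ be the gradient from $l^2$ of the vertices to $l^2(E)$. Let $P_\star$ be the projection onto the closure of its range, and let $P_\diamond$ be the projection onto the closed span of the unit flows around finite cycles. The wired and free forests are the DPP's with kernels $P_\star$ and $I-P_\diamond$, respectively \cite{BLPS,L}.

For $K=P_\star$ we take $T_1=\nabla\nabla^*/\|\nabla\|^2$. If $G$ is nonamenable, then $\nabla$ is bounded below, by Cheeger's inequality. The nonzero spectrum of $T_1$ is then bounded away from zero. So $P_\star$ is a continuous function of $T_1$ and is almost local, and we take $T_0=I-P_\star$.

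If $G$ is amenable, the two forests coincide \cite{BLPS}, that is, $I-P_\star=P_\diamond$. Let $Y_m=\sum_\zeta\zeta\zeta^*$, where $\zeta$ runs over the unit flows around oriented cycles of length at most $m$. This operator is bounded, invariant and of finite range. The operator
\[
T_0=\sum_{m\ge1}2^{-m}\frac{Y_m}{1+\|Y_m\|}
\]
is almost local, satisfies $0\le T_0\le P_\diamond$, and has the same null space as $P_\diamond$.

\medskip
(iii) \emph{The free forest.} With $G$ as in (ii), suppose that $Y_m\ge cP_\diamond$ for some $m$ and some $c>0$. Then $P_\diamond$ is a continuous function of $Y_m$, so (H) holds and the free forest is a finitary factor of i.i.d. This condition holds for the regular tessellations of the hyperbolic plane by compact polygons. There the faces span the cycles, and the boundary map of the faces is the gradient of the nonamenable dual graph. We do not know whether (H) holds for the free forest of every transitive graph.

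\end{document}
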